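\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\Li}{\mathrm{Li}_2}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}

\title{Integral Formulas for Ground-State Correlation Functions\\
of Finite XXZ Model with Boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the finite XXZ chain with longitudinal boundary fields for $\Delta<-1$.
Fujii and Wadati proposed to write an eigenstate as a product of type I vertex operators between two boundary states.
We show that this matrix element is singular, and regularize it by a grading operator $p^D$.
The result is an explicit multiple integral.
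We prove that, for every length, it converges as $p\to1$ to the ground state of given magnetization.
All correlation functions of that state are thus limits of integrals which contain no Bethe roots.
For $\Delta<-2$, at half filling and in a smaller range of fields, we remove the limit and obtain contour integrals of rational functions over a fixed ellipse.
\end{abstract}

\section{Introduction}

In the massive regime, the correlation functions of the infinite and the half-infinite XXZ chains are known in closed form \cite{JM,JKKKM}.
The vertex operators of $U_q(\widehat{sl}_2)$ give them as multiple integrals in which only the parameters of the Hamiltonian appear.
For a chain of finite length, a formula of this kind is much harder to obtain.

Work on the finite open chain has followed three lines.
The first is the Bethe ansatz \cite{ABBBQ,Sklyanin}.
For longitudinal boundary fields, Kitanine et al.\ \cite{KKMNST} expressed the correlation functions as sums of ratios of determinants.
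The second is the separation of variables, which admits transverse fields.
Niccoli and Terras \cite{NT} treated a class of local operators under conditions on the fields, and Bargheer, Batmunkh and Ryan \cite{BBR} recently found the boundary one-point functions for generic fields.
At finite length all these formulas take the Bethe roots, or the Baxter function, as input.
One must solve a nonlinear system and select the solution that belongs to the ground state.
This solution has been described for long open chains \cite{KS,GDT}, but the proofs known to us concern the periodic chain \cite{YY,Kozlowski}.

The third line, the Matrix Product Ansatz (MPA) \cite{SW}, avoids the Bethe roots.
Fujii and Wadati \cite{FW} placed $N$ vertex operators between two boundary states and arrived at an integral formula for the finite chain.
Kojima \cite{Kojima} carried the construction to the massless regime.
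The existence of the matrix element is an assumption in \cite{FW}, and we shall see that it fails.
Related constructions do give explicit eigenvectors at special couplings, notably $\Delta=-1/2$ \cite{HL}.

Here we obtain formulas free of Bethe roots for every length $N$.
Theorem~\ref{th:limit} states that a regularized MPA converges to the ground state for all $\Delta<-1$, also at nonzero magnetization.
Its proof identifies the Bethe roots of the ground state, including a possible boundary root, as the unique minimum of an explicit energy.
Theorem~\ref{th:exact} gives, for $\Delta<-2$, an $\lfloor N/2\rfloor$-fold integral formula that needs no limit.
Both theorems apply to operators supported anywhere on the chain.

Several ideas come from earlier work.
Bethe vectors arise as asymptotics of integral solutions of the quantum Knizhnik-Zamolodchikov (qKZ) equation \cite{TV}, and such integrals were constructed for the open chain in \cite{RSV}.
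A limit formula of a similar type was conjectured for the exclusion process in \cite{FV}.
Continuation in $\Delta$ goes back to \cite{YY}, and sums over Bethe states were written as multiple residues in \cite{KMST}.
What we add is the proof that the vertex operators, and a fixed contour, select exactly the ground state.

Section~\ref{sec:2} formulates the regularized MPA.
Section~\ref{sec:3} gives the boundary states and evaluates the matrix element.
Section~\ref{sec:4} derives the correlation functions, and Section~\ref{sec:5} lists what remains open.
Appendices~\ref{app:A}, \ref{app:B} and \ref{app:C} contain the technical parts of the proofs.

\section{Matrix Product Ansatz}
\label{sec:2}

\subsection{Regularized Ansatz}

Let $\Phi(\zeta)$ be the level-one type I vertex operator.
Let $\langle V|$ and $|W\rangle$ be states on which the boundary K-matrices act as the reflection $\zeta\to\zeta^{-1}$.
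The ansatz of \cite{FW} is that $\langle V|\Phi(\zeta_N)\cdots\Phi(\zeta_1)|W\rangle$ is an eigenstate.
We consider instead the vector $\Psi_p$ with components
\begin{equation}
\label{Psi}
\langle V|\,p^D\,\Phi_{\epsilon_N}(1)\cdots\Phi_{\epsilon_1}(1)|W\rangle,
\qquad 0<p<1,
\end{equation}
where $D$ counts the degree of the oscillators.
The factor $p^D$ moves the left reflection to $\zeta_N\to1/(p\zeta_N)$, and so turns the eigenvalue equation into a boundary qKZ equation with step $p$.
This motivates the definition, but the proofs will use only the explicit value of (\ref{Psi}).
Scalar factors common to all components are discarded throughout.

\subsection{Application to the Open Chain}

The Hamiltonian is
\begin{equation}
H=-\frac12\sum_{n=1}^{N-1}
(\sigma_n^x\sigma_{n+1}^x+\sigma_n^y\sigma_{n+1}^y+\Delta\sigma_n^z\sigma_{n+1}^z)
+h^-\sigma_1^z+h^+\sigma_N^z ,
\end{equation}
with real $h^\pm$. We put $x=-q\in(0,1)$ and
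\begin{equation}
\delta=-\Delta=\frac{x+x^{-1}}2,\qquad
h_c=\frac{\delta-1}2,\qquad
\delta+2h^\pm=\frac{1-xc_\pm}{x-c_\pm}.
\end{equation}
Fix the number $M$ of up spins, $1\le M\le N/2$, and label configurations by their positions $n_1<\dots<n_M$.
By the Perron-Frobenius theorem the lowest eigenvalue in this sector is simple and has a positive unit eigenvector $\Omega$.
We call it the ground state and write $\langle\Op\rangle=(\Omega,\Op\Omega)$.
The bracket $(\,,)$ is bilinear, and the configurations are orthonormal.

We assume that
\begin{equation}
\label{range}
h^->-h_c,\qquad\text{and that}\quad h^+\le\min(0,h^-)\quad\text{if } 2M=N .
\end{equation}
Then $-1<c_-<x$, and there are two cases.
\begin{itemize}
\item[I.] $2M<N$ and $h^+>-h_c$. Here $-1<c_+<x$. We set $\ell=N-2M-1$.
\item[II.] All other cases. We set $\ell=N-2M$ and use $d=1/c_+$.
Its range is $-1\le d<1/x$ if $2M<N$, and $-1/x\le d<1/x$ with $c_-d\le1$ if $2M=N$.
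\end{itemize}

\begin{theorem}
\label{th:limit}
Let $\Delta<-1$ and $1\le M\le N/2$, and assume (\ref{range}).
With the boundary states (\ref{states}), the line spanned by $\Psi_p$ converges to the line spanned by $\Omega$ as $p\to1$.
The expectation value of every operator is given by (\ref{result1}).
\end{theorem}

The condition (\ref{range}) is mild.
Reflection of the chain exchanges $h^+$ and $h^-$, and spin reversal sends $(h^\pm,M)$ to $(-h^\pm,N-M)$.
With these symmetries the theorem covers every nontrivial sector, unless the two fields have the same sign and both have modulus at least $h_c$.
Outside that exceptional range it therefore gives the absolute ground state, also in a uniform magnetic field.
Inside it, the sectors whose magnetization is favored by the fields are still covered.

\section{Realization of Boundary States}
\label{sec:3}

We use oscillators with $[b_k,b_{-k}]=k\lambda_k$, $\lambda_k=1+x^{2k}$, and $[D,b_{-k}]=kb_{-k}$ for $k\ge1$.
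The operators $e^{\pm\alpha/2}$ shift the charge $\partial$ by $\pm1$, and $|m\rangle$ is the vacuum of charge $m$.
Put
\begin{equation}
X(w)=w+w^{-1},\qquad z(w)=\frac{1-xw}{w-x},\qquad \nu(w)=(1-xw)(1-x/w).
\end{equation}
After the rescaling described in Appendix~\ref{app:B}, the vertex operators are
\begin{gather}
\Phi_-(1)=Ue^{\alpha/2},\qquad
\Phi_+(1)=\oint_{|w|=1}\frac{dw}{2\pi\ii\,\nu(w)}\,{:}UY(w){:}\,e^{-\alpha/2}w^{-\partial},\\
U={:}\exp\sum_{k\ge1}\frac{x^k(b_{-k}-b_k)}{k\lambda_k}{:}\,,\qquad
Y(w)={:}\exp\sum_{k\ge1}\frac{b_kw^{-k}-b_{-k}w^k}{k}{:}\,.
\end{gather}
We take the boundary states
\begin{equation}
\label{states}
\begin{split}
|W\rangle&=\exp\Bigl(-\sum_{k\ge1}\frac{b_{-k}^2+2\gamma_kb_{-k}}{2k\lambda_k}\Bigr)|0\rangle,\\
\langle V|&=\langle N-2M|\exp\Bigl(-\sum_{k\ge1}\frac{b_k^2-2\gamma'_kb_k}{2k\lambda_k}\Bigr),
\end{split}
\end{equation}
where, with $e_k=(1+(-1)^k)/2$,
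\begin{equation}
\gamma_k=e_k(1-x^k)+c_-^k,\qquad
\gamma_k'=e_k(1-x^k)+2\ell(-1)^k+
\begin{cases}c_+^k&\text{(I)},\\-d^k&\text{(II)}.\end{cases}
\end{equation}
For $\ell=0$, case I gives the states of \cite{FW}, and case II uses the mirror image of the second vacuum of \cite{JKKKM}.
The term $2\ell(-1)^k$ is the effect of $\ell$ normal-ordered type II vertex operators acting on $\langle V|$.

Let $w_j$ be the integration variable at the site $n_j$.
The normal-ordered product of the vertex operators contains $e^{u_kb_{-k}}e^{-v_kb_k}$, with
\begin{equation}
ku_k=Nx^k/\lambda_k-\sum_jw_j^k,\qquad kv_k=Nx^k/\lambda_k-\sum_jw_j^{-k}.
\end{equation}
Put $g_k=k\lambda_k(u_k+v_k)-\gamma_k$.
The $k$-th oscillator contributes to (\ref{Psi}) the factor
\begin{equation}
\label{mode}
\frac{\exp(\gamma_kv_k-k\lambda_kv_k^2/2)}{\sqrt{1-p^{2k}}}\,
\exp\frac{2p^k\gamma_k'g_k-p^{2k}(g_k^2+\gamma_k'^2)}{2k\lambda_k(1-p^{2k})}.
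\end{equation}
As $p\to1$ this tends to $0$ if $g_k\ne\gamma_k'$, and to $\infty$ otherwise.
The same holds for the overlap of the two states, where $u_k=v_k=0$.
Hence the matrix element cannot be evaluated at $p=1$.
In \cite{FW} this is visible in the matrix $\mathcal{A}_k$, whose two diagonal $2\times2$ blocks are singular.
The Gaussian integral there is nondegenerate only because the oscillators of the bra are contracted with those of the ket.

For $p<1$ the product over $k$ can be evaluated.
Write $X_j=X(w_j)$ and $J=\prod_{i<j}(X_j-X_i)\prod_j(w_j-w_j^{-1})$.
The off-shell Bethe vector $\psi$ has the components
\begin{equation}
\label{psi}
\psi_{n_1\dots n_M}=\frac1J\sum_\sigma\mathrm{sgn}(\sigma)\,
\sigma\Bigl[\prod_{i<j}\bigl(X(w_j/x^2)-X_i\bigr)
\prod_j\frac{w_j-c_-}{w_j-x}\,z(w_j)^{n_j-1}\Bigr].
\end{equation}
Here $\sigma$ runs over the group of permutations and inversions of the $w_j$, and $\sigma J=\mathrm{sgn}(\sigma)J$.
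Let $(u)_\infty=\prod_{m\ge0}(1-up^{2m})$.
A sign $\pm$ in the argument means the product over all choices of signs.
Define
\begin{equation}
\label{omega}
\begin{split}
\omega_p={}&\prod_{i<j}(w_i^{\pm}w_j^{\pm})_\infty(p^2x^2w_i^{\pm}w_j^{\pm})_\infty\\
&\times\prod_j\frac{(w_j^{\pm2})_\infty(p^2c_-w_j^\pm)_\infty(-pw_j^\pm)_\infty^{2\ell}\,\chi(w_j)}
{(xw_j^\pm)_\infty^N\,(p^2xw_j^\pm)_\infty^N},
\end{split}
\end{equation}
with $\chi(w)=(pc_+w^\pm)_\infty$ in case I and $\chi(w)=1/(pdw^\pm)_\infty$ in case II.
Appendix~\ref{app:B} shows that
\begin{equation}
\label{integral}
\Psi_p=\oint\prod_{j=1}^M\frac{dw_j}{2\pi\ii w_j}\;\omega_p\,\psi .
\end{equation}
In case I, and in case II with $|pd|<1$, the contours are unit circles.
There $\omega_p\ge0$, since its factors come in conjugate pairs.

For larger $|d|$ we define $\Psi_p$ by analytic continuation in $d$.
The contours then enclose the points $w_0=dp^{2m+1}$, $m\ge0$, with $|w_0|>1$, and exclude their inverses.
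Returning to the unit circle produces point masses, as for the Askey-Wilson weight \cite{AW}.
At most one variable sits at such a point, because $(w_0^\pm w_i^\pm)_\infty$ cancels these poles in the other variables.
The mass is a positive multiple of $\omega_p$ with the vanishing factor of $(pd/w_0)_\infty$ deleted.
That product has exactly $m$ negative factors, and so has
\begin{equation}
\label{cancel}
\frac{(pdw_0)_\infty}{(w_0^2)_\infty}=\prod_{k=m}^{2m-1}(1-d^2p^{2k+2}).
\end{equation}
Since $c_-d\le1$ and $xd<1$, all other factors are positive or come in conjugate pairs.
So in every case (\ref{integral}) is the integral of $\psi$ against a positive measure.
We normalize this measure to total mass one and denote it by $\mu_p$.

\section{Correlation Functions}
\label{sec:4}

\subsection{Energy Function}

Let $\C$ be the set of points $X_1\ge\dots\ge X_M$ with entries in $[-2,2]$, with one modification.
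In case II with $|d|>1$, the range of one variable is prolonged to $X(d)$.
This \emph{outer variable} is $X_1$ if $d>1$ and $X_M$ if $d<-1$, and we take $|w_j|\ge1$ for it.
We regard $\mu_p$ as a measure on $\C$.
Define a continuous function on $\C$ by
\begin{equation}
\label{S}
\begin{split}
S={}&\mathrm{Re}\sum_{i<j}\bigl[\Li(w_i^\pm w_j^\pm)+\Li(x^2w_i^\pm w_j^\pm)\bigr]
+\mathrm{Re}\sum_j\bigl[\Li(w_j^{\pm2})+\Li(c_-w_j^\pm)\\
&\qquad+2\ell\,\Li(-w_j^\pm)+S_+(w_j)-2N\Li(xw_j^\pm)\bigr].
\end{split}
\end{equation}
All signs are summed over, and $S_+(w)$ is $\Li(c_+w^\pm)$ in case I and $-\Li(dw^\pm)$ in case II.
Appendix~\ref{app:C} proves that
\begin{equation}
\label{conc}
\lim_{p\to1}\mu_p(\mathcal{U})=1
\quad\text{for every neighborhood $\mathcal{U}$ of the set of minima of $S$}.
\end{equation}

To find the minima, let $\beta(w)=w-c_+$ in case I and $\beta(w)=1-dw$ in case II, and put
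\begin{gather}
A(w)=\frac{(w-c_-)\beta(w)}{w}\,z(w)^N,\qquad Q_j(w)=\prod_{i\ne j}(X(w)-X_i),\\
\label{Y}
\Y_j=\frac{A(w_j)Q_j(w_j/x^2)-A(1/w_j)Q_j(x^2w_j)}{w_j-w_j^{-1}}
=\frac{A(w_j)Q_j(w_j/x^2)}{w_j-w_j^{-1}}\,(1-\fa_j).
\end{gather}
The $\Y_j$ are rational functions of the $X_i$, with poles only at $\nu(w_j)=0$.
The Bethe equations are $\Y_j=0$.
With $B_c(w)=(w-c)/(1-cw)$, and $B_{c_+}=1/B_d$ in case II,
\begin{equation}
\label{a}
\fa_j=\frac{B_x(w_j)^{2N}}{B_{c_-}(w_j)B_{c_+}(w_j)\prod_{i\ne j}B_{x^2}(w_j/w_i)B_{x^2}(w_jw_i)} .
\end{equation}

Let $w_j=e^{\ii\theta_j}$ with $0<\theta_j<\pi$, and put $\vartheta_c(\theta)=\theta-2\arg(1-ce^{\ii\theta})$, with the principal argument.
Then $\fa_j=e^{\ii Z_j}$, where
\begin{equation}
Z_j=2N\vartheta_x(\theta_j)-\vartheta_{c_-}(\theta_j)-\Theta(\theta_j)
-\sum_{i\ne j}\bigl[\vartheta_{x^2w_i}(\theta_j)+\vartheta_{x^2/w_i}(\theta_j)\bigr],
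\end{equation}
and $\Theta$ is $\vartheta_{c_+}$ in case I and $-\vartheta_d$ in case II.
We differentiate (\ref{S}) in $\theta_j$.
For real $c$ the terms $\Li(cw_j^\pm)$ give $\theta_j-\vartheta_c(\theta_j)$, and the terms containing $x^2$ are analogous.
The terms $\Li(w_j^{\pm2})$ give $4\theta_j-2\pi$.
The terms $\Li(w_i^\pm w_j^\pm)$ give $2\theta_j-2\pi$ for $i<j$ and $2\theta_j$ for $i>j$.
We have $\vartheta_{-1}=0$, and the terms linear in $\theta_j$ cancel by the choice of $\ell$. Hence
\begin{equation}
\label{grad}
\frac{\partial S}{\partial\theta_j}=Z_j-2\pi j .
\end{equation}

Put $L=M+\ell+1$.
As $\theta_j\to0$, $Z_j$ tends to $0$, $\pi$ or $2\pi$ according as $d<1$, $d=1$ or $d>1$.
As $\theta_j\to\pi$, it tends to $2\pi L$, $2\pi L-\pi$ or $2\pi L-2\pi$ according as $d>-1$, $d=-1$ or $d<-1$.
In case I the first value applies at both ends.
Recall that $d<-1$ implies $L=M+1$. Therefore
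\begin{equation}
\label{ends}
Z_j-2\pi j<0\ \text{ at }\theta_j=0,\qquad Z_j-2\pi j>0\ \text{ at }\theta_j=\pi,
\end{equation}
except that $Z_j=2\pi j$ for the outer variable at the end where it leaves $[-2,2]$.

Beyond that end $w_j$ is real, and the same calculation gives $w_j\partial S/\partial w_j=-\log|\fa_j|$.
By (\ref{a}), $\fa_j$ equals $1$ at the end, stays positive and finite for $1\le|w_j|<|d|$, and vanishes at $w_j=d$.
On both sides of the end we thus have
\begin{equation}
\label{outer}
\frac{\partial S}{\partial X_j}=-\frac{\log\fa_j}{w_j-w_j^{-1}},
\end{equation}
which is analytic in $X_j$.
So $S$ is continuously differentiable in the interior of $\C$.
We call an interior critical point of $S$ \emph{admissible}.
Near an admissible point, the equations $dS=0$ are equivalent to the Bethe equations.

\begin{lemma}
\label{lem:closed}
Every minimum of $S$ is admissible.
If the parameters converge within case I or within case II, every limit of admissible points is admissible.
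\end{lemma}

\begin{proof}
A boundary point of $\C$ has at least one of three features, and each allows us to lower $S$.
If $\theta_i=\dots=\theta_j\in(0,\pi)$ is a maximal cluster with $i<j$, then $Z_i=Z_j$.
Lowering $\theta_i$ and raising $\theta_j$ changes $S$ at the rate $-2\pi(j-i)$.
If a variable is blocked at $\pm2$, we move the innermost variable at that end inward and use (\ref{ends}).
If the outer variable is at $X(d)$, we move it inward, since $-\log\fa_j\to+\infty$ there.

Now take a convergent sequence of admissible points.
Two variables cannot meet inside $(-2,2)$, because $Z_j-Z_i=2\pi(j-i)$.
Suppose that $\theta_j\to0$ or $\pi$.
Since $-\theta<\vartheta_d(\theta)<2\pi-\theta$, the equation $Z_j=2\pi j$ forces case II, and in the limit $j=1$, $d\ge1$, or $j=M$, $d\le-1$, respectively.
For $|d|>1$ this is the outer variable at an interior position.
It remains to exclude $X_j=X(d)$ with $|d|\ge1$.
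There $A(1/d)=0$, and
\[
\Y_j=-(d-c_-)\,z(d)^NQ_j(d/x^2)\ne0 .
\]
This contradicts the Bethe equations, which persist in the limit.
\end{proof}

\subsection{Identification of the Ground State}

We use three properties of $\psi$, proved in Appendix~\ref{app:A}.
It is real, continuous and nonzero on $\C$.
At an admissible point it is an eigenvector of $H$.
At such a point the matrix $(\partial\Y_i/\partial X_j)$ is invertible.

\begin{proposition}
\label{prop:ground}
There is exactly one admissible point $X^*$, and $\psi(X^*)$ is a nonzero multiple of $\Omega$.
\end{proposition}

\begin{proof}
Scale $c_-$, and $c_+$ or $d$, linearly to zero, and then let $x$ decrease towards $0$.
This path stays in the same case.
By Lemma~\ref{lem:closed} and the implicit function theorem, the admissible points form a nonempty finite covering of the path.

At the end of the path $Z_j\to2L\theta_j$, uniformly on $[0,\pi]^M$ together with first derivatives.
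The map $\theta\mapsto Z$ is therefore injective for small $x$, and the covering has one sheet.
Moreover $\theta_j\to\pi j/L$.

By (\ref{psi}), $x^{M(M-1)}\psi$ then tends to a nonzero multiple of the vector with components
\[
\det\Bigl(\sin\frac{\pi i m_j}{L}\Bigr)_{i,j=1}^M
=2^{M(M-1)/2}\prod_j\sin\frac{\pi m_j}L\prod_{i<j}\Bigl(\cos\frac{\pi m_j}L-\cos\frac{\pi m_i}L\Bigr),
\]
where $m_j=n_j-j$.
These components have one sign, and are nonzero exactly when $0<m_1<\dots<m_M<L$.

In the same limit $xH\to\frac14\sum_{n=0}^N\sigma_n^z\sigma_{n+1}^z$, where $\sigma_0^z=1$, and $\sigma_{N+1}^z$ is $1$ in case I and $-1$ in case II.
Up to a constant, this counts the pairs of adjacent up spins.
Its minimizers are precisely the configurations with $0<m_1<\dots<m_M<L$.
Every limit of $\Omega$ is a nonnegative unit vector supported on them.
Hence $(\psi(X^*),\Omega)\ne0$ for small $x$, and the eigenvector $\psi(X^*)$ is a multiple of $\Omega$.
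Its eigenvalue is continuous along the path, and the lowest eigenvalue is simple everywhere.
The two therefore agree on the whole path.
\end{proof}

By Lemma~\ref{lem:closed}, $X^*$ is the unique minimum of $S$.
By (\ref{conc}), $\mu_p$ converges weakly to the point mass at $X^*$.
Thus $\int\psi\,d\mu_p\to\psi(X^*)$, and for every operator $\Op$
\begin{equation}
\label{result1}
\langle\Op\rangle=\lim_{p\to1}\frac{(\Psi_p,\Op\Psi_p)}{(\Psi_p,\Psi_p)}
=\lim_{p\to1}
\frac{\displaystyle\oint\prod_{j=1}^M\frac{dw_j}{w_j}\;\omega_p\,(\psi,\Op\psi)}
{\displaystyle\oint\prod_{j=1}^M\frac{dw_j}{w_j}\;\omega_p\,(\psi,\psi)},
\end{equation}
with the contours of (\ref{integral}).
This proves Theorem~\ref{th:limit}.

As an example, take $N=2$ and $h^\pm=0$.
Then $X^*=4-2\delta$, which leaves $[-2,2]$ at $\delta=3$ and becomes a boundary root.
Formula (\ref{energy}) gives the correct energy $-\delta/2-1$.

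\subsection{Formula without a Limit}

At half filling and for strong anisotropy, the ground state can be isolated by a contour that does not depend on $N$.

\begin{theorem}
\label{th:exact}
Let $\Delta<-2$.
Assume either $N=2M+1$ and $h^\pm\ge0$, or $N=2M$, $h^-\ge0$ and $|2h^++\delta|<1$.
Choose $0<\rho<1$ with $\rho+\rho^{-1}<2\delta-4/\delta$, and let $\Gamma$ be the ellipse $\{X(w):|w|=\rho\}$.
Then $\langle\Op\rangle=I(\Op)/I(1)$ for every operator $\Op$, where
\begin{equation}
\label{result2}
I(\Op)=\oint_\Gamma\!\cdots\!\oint_\Gamma\;
(\psi,\Op\psi)\prod_{i<j}(X_i-X_j)^2\prod_{j=1}^M\frac{dX_j}{\Y_j}.
\end{equation}
The integrand is the rational function given by (\ref{psi}) and (\ref{Y}).
\end{theorem}

\begin{proof}
The two alternatives are case I with $|c_\pm|\le x$, and case II with $|c_-|\le x$ and $|d|<1$.
In both, $L=M+1$.
We have $\rho>x$, so $\psi$ and the $\Y_j$ are holomorphic on and inside $\Gamma$.
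Put $\rho_\pm=(\rho\pm x)/(1\pm x\rho)$. Then $\rho_+^3<\rho_-$, because
\[
(1+x\rho)^3(1-x\rho)(\rho_--\rho_+^3)
=x(1+x^2)\rho(1-\rho^2)\bigl(2\delta-4/\delta-\rho-\rho^{-1}\bigr).
\]

Let $|w_j|=\rho$ and $\rho\le|w_i|\le\rho^{-1}$ for $i\ne j$.
For real $|c|\le x$ we have $\rho_-\le|B_c(w_j)|\le\rho_+$, and in case II we have $|B_d(w_j)|<1$.
The function $f(t)=\log B_{x^2}(e^t)$ is concave on $(2\log x,0]$ and vanishes at $0$, so $f(t_1)+f(t_2)\ge f(t_1+t_2)$ there.
It is also a lower bound for $\log|B_{x^2}(w)|$ on $|w|=e^t$. Hence
\[
|B_{x^2}(w_j/w_i)B_{x^2}(w_jw_i)|\ge B_{x^2}(\rho^2)=\rho_+\rho_- .
\]
By (\ref{a}), $|\fa_j|$ is at most $(\rho_+^3/\rho_-)^{M+1}$ in case I and $\rho_+(\rho_+^3/\rho_-)^M$ in case II.
So $|\fa_j|<1$.
The prefactor of $1-\fa_j$ in (\ref{Y}) does not vanish on $|w_j|=\rho$, and its winding number is $M+1-N$ in case I and $M-N$ in case II.
Both equal $-M$.
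The map $w\mapsto X(w)$ reverses the orientation of this circle.
Thus $\Y_j$, as a function of $X_j$, has no zero on $\Gamma$ and $M$ zeros inside.

We now use the multidimensional Rouch\'e and residue theorems \cite{AY}.
If each $\Y_j$ is free of zeros on the $j$-th face of a product of discs, the number of common zeros is unchanged by deformations that keep this property.
If the zeros are simple, the integral of $F/\prod_j\Y_j$ over the product of the boundaries is $(2\pi\ii)^M\sum F/\det(\partial\Y_i/\partial X_j)$, for holomorphic $F$.
Scaling the variables $X_i$, $i\ne j$, to zero in $\Y_j$ decouples the system.
Hence there are $M^M$ common zeros, counted with multiplicity.

On the cube $[0,\pi]^M$ we have $Z_j=0$ at $\theta_j=0$ and $Z_j=2\pi(M+1)$ at $\theta_j=\pi$.
By the Poincar\'e-Miranda theorem, the system $Z_j=2\pi k_j$ has a solution in the open cube for each $k\in\{1,\dots,M\}^M$.
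These are $M^M$ distinct zeros.
They are therefore all the zeros, they are simple, and each $k$ has only one.
If $k_i=k_j$ for some $i\neq j$, uniqueness and symmetry give $X_i=X_j$, and the residue vanishes.
The other zeros are the $M!$ permutations of $X^*$, and their residues are equal.
So $I(\Op)$ is $(\psi(X^*),\Op\psi(X^*))$ times a nonzero constant independent of $\Op$.
Proposition~\ref{prop:ground} completes the proof.
\end{proof}

The bounds on $\Delta$ and $\rho$ cannot be relaxed in this statement.
For $N=3$ and $h^\pm=0$, the excited state $|{\uparrow\downarrow\downarrow}\rangle-|{\downarrow\downarrow\uparrow}\rangle$ has the root $X=-(2\delta-4/\delta)$, by (\ref{energy}).
This root lies on the limiting ellipse and reaches $[-2,2]$ at $\Delta=-2$.

\section{Discussion}
\label{sec:5}

Our main results are (\ref{result1}) and (\ref{result2}).
They express all ground-state correlation functions of the finite chain through the parameters of the Hamiltonian alone.
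The vertex operators and boundary states of \cite{FW} do describe the finite chain, but only through the limit $p\to1$.
The integration variables form a one-dimensional gas at temperature $-2\log p$, which freezes at the Bethe roots.
Proposition~\ref{prop:ground} also specifies, for every $N$, which roots must be inserted in the formulas of \cite{KKMNST}.

Several cases are not covered.
We have no analogue of (\ref{result2}) for $-2\le\Delta<-1$, or in the presence of a boundary root.
For two strong fields of the same sign, our theorems omit the sector $2M=N$ and the sectors magnetized against the fields.
Transverse boundary fields and general excited states are also left open, because our argument relies on a positive weight.

Finally, it is natural to ask whether the same regularization works for the massless construction of \cite{Kojima}, and for the periodic chain with a trace in place of the boundary states.

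\appendix

\section{Bethe Vectors}
\label{app:A}

\subsection{Eigenvalue Equation}

The vector (\ref{psi}) is the wave function of \cite{ABBBQ}.
Extend it to all integer $n_j$.
It is a sum of plane waves of energy
\begin{equation}
\label{energy}
E=\frac{(N-1)\delta}2-h^+-h^--\sum_j\frac{(1-x^2)^2}{x\,\nu(w_j)} .
\end{equation}
The equation $H\psi=E\psi$ follows from the three conditions
\begin{gather*}
\psi_{\dots n,n\dots}+\psi_{\dots n+1,n+1\dots}+2\delta\,\psi_{\dots n,n+1\dots}=0,\\
\psi_{0\dots}+(\delta+2h^-)\psi_{1\dots}=0,\qquad
\psi_{\dots N+1}+(\delta+2h^+)\psi_{\dots N}=0 .
\end{gather*}
The first two hold identically, by the antisymmetrization in (\ref{psi}) and the identities
\begin{gather*}
1+z(w_1)z(w_2)+2\delta z(w_2)=\frac{(x^{-1}-x)(w_1-x^2w_2)}{(w_1-x)(w_2-x)},\\
\frac{x-c}{z(w)}+1-xc=\frac{(1-x^2)(1-cw)}{1-xw}.
\end{gather*}
By the last identity at $1/w$, the left side of the third condition is a multiple of $\sum_j\Y_j\psi^{(j)}/(\nu(w_j)Q_j(w_j))$.
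Here $\psi^{(j)}$ is the wave function of $M-1$ particles with $X_j$ omitted.
The sum vanishes when the $X_j$ are distinct and solve the Bethe equations.

\subsection{Nonvanishing}

The sum in (\ref{psi}) is antisymmetric, so the zeros of $J$ cancel.
Each component is a real symmetric rational function of the $X_j$.
It has poles only at $\nu(w_j)=0$, and it vanishes as $X_j\to\infty$.
It is therefore a symmetric polynomial in $y_j=1/\nu(w_j)$, divisible by $y_1\cdots y_M$.
On $\C$ the $y_j$ are finite and nonzero, so $\psi$ is real and continuous there.
Also $x\le|w_i^{\pm}w_j^{\pm}|\le x^{-1}$ on $\C$ for $i\ne j$, which gives
\begin{equation}
\label{nonres}
X(x^{\pm2}w_j)\ne X_i\qquad(i\ne j).
\end{equation}

\begin{lemma}
\label{lem:nonzero}
The vector $\psi$ does not vanish on $\C$.
\end{lemma}

\begin{proof}
We use a condition of the wheel type (compare \cite{FJMM}).
Let $\mathcal{P}_M$ be the space of symmetric polynomials in $y_1,\dots,y_M$ that are divisible by $y_1\cdots y_M$ and, if $M\ge2$, have the following property.
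On the curve $w_1=w$, $w_2=x^2w$, the pole at $w=1/x$ is at most simple.
Note that $y_1$ and $y_2$ both have simple poles there.

Each component of $\psi$ belongs to $\mathcal{P}_M$.
Indeed, on the curve a term of (\ref{psi}) survives only if the later of the two variables is $w$ or $1/(x^2w)$.
Both are simple zeros of $z$ at $w=1/x$.
If the two positions are $n<n'$, the later variable gives a zero of order $n'-1$, and the earlier one a pole of order at most $n$.
So the sum is regular, while $J$ has a simple zero.

Since $X(x)=X(1/x)$, the component $\psi_{n_1\dots n_M}$ has degree $n_M$ in $y_M$, with leading coefficient a constant times $\psi_{n_1\dots n_{M-1}}$.
The constant is nonzero because $c_-\ne x$.

We claim that every $F\in\mathcal{P}_M$ of degree at most $n$ in each variable is a combination of components with $n_M\le n$.
We use induction on $M$ and $n$, the cases $M=0$ and $n=0$ being trivial.
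The coefficient $F_1$ of $y_M^n$ lies in $\mathcal{P}_{M-1}$.
Its degree is at most $n-1$, since a term $y_1^ny_2^n$ in $F$ would give a pole of order $2n$ on the curve.
So $F_1$ is a combination of components with $n_{M-1}\le n-1$.
Subtracting the corresponding components with $n_M=n$ lowers the degree of $F$, and the claim follows.

Now take
\[
F=\prod_jy_j^{2M-1}\prod_{i<j}\bigl(X(w_j/x^2)-X_i\bigr)\bigl(X(x^2w_j)-X_i\bigr).
\]
Each pair factor is symmetric, and quadratic in $X_i$ and in $X_j$.
So $F$ is a symmetric polynomial in the $y_j$, divisible by their product, of degree at most $2M-1\le N$ in each.
It vanishes on the curve, and hence is a combination of the components of $\psi$.
By (\ref{nonres}) it has no zero on $\C$.
\end{proof}

\subsection{Nondegeneracy}

Up to normalization, $\psi$ is also the off-shell vector of the algebraic Bethe ansatz \cite{Sklyanin}; see \cite[Proposition 3.4]{KKMNST} for its decomposition.
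Put $s(v)=v-v^{-1}$ and $Q(v)=\prod_j(X(v)-X_j)$.
In our variables, Sklyanin's formula for the action of the double-row transfer matrix $t(v)$ reads
\begin{gather}
\label{offshell}
(t(v)-\tau(v))\psi=(x-x^{-1})s(xv)s(v/x)\sum_j
\frac{\Y_j\;\psi|_{X_j\to X(v)}}{(X(v)-X_j)Q_j(w_j)},\\
\tau(v)=\frac{A(v)s(xv)Q(v/x^2)+A(1/v)s(v/x)Q(x^2v)}{s(v)Q(v)} .
\end{gather}
The matrix $t(v)$ is symmetric.
This is because the R-matrix is symmetric, the K-matrices are diagonal, and transposition exchanges the two rows of the homogeneous chain.

\begin{lemma}
At an admissible point the matrix $(\partial\Y_i/\partial X_j)$ is invertible.
\end{lemma}

\begin{proof}
Let $\dot X$ lie in its kernel, and let a dot denote the derivative along $\dot X$.
For generic $v$, (\ref{offshell}) gives $(t-\tau)\psi=0$ and $(t-\tau)\dot\psi=\dot\tau\psi$.
Pairing with $\psi$ gives $\dot\tau\,(\psi,\psi)=0$.
Since $\psi$ is real and nonzero, $\dot\tau=0$.
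Direct differentiation yields
\[
\dot\tau(v)=\frac{(x^{-1}-x)s(xv)s(v/x)}{s(v)Q(v)^2}\bigl[A(v)R(v)-A(1/v)R(1/v)\bigr],
\]
where $R(v)=\sum_j\dot X_jQ_j(v)Q_j(v/x^2)$.
The ratio $A(v)/A(1/v)$ has a zero of order at least $2N$ at $v=1/x$, and so has $R(1/v)$.
But $R$ is a Laurent polynomial with exponents between $2-2M$ and $2M-2$, and $4M-4<2N$.
Hence $R=0$.
Setting $v=w_j$ and using (\ref{nonres}), we get $\dot X_j=0$.
\end{proof}

\section{Vertex Operators}
\label{app:B}

The oscillators $a_k$ of \cite{JKKKM,FW} are related to ours by
\[
b_k=(-1)^k\frac{kq^{-5k/2}}{[k]}a_k,\qquad
b_{-k}=(-1)^k\frac{kq^{7k/2}}{[k]}a_{-k},\qquad
[k]=\frac{q^k-q^{-k}}{q-q^{-1}} .
\]
Their integration variable is $x^3w$, and $c_\pm=xr_\pm$.
In their normalization a step from charge $m$ to charge $m'$ carries the additional factor $x^{3(m'^2-m^2)/4}$, times a factor that depends only on the parity of the site.
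Each $\Phi_+$ carries a further factor $1-x^2$.
The product of these factors is the same for all configurations, and we have dropped it.

The contraction of $Y(w)Y(w')$ is $(1-w'/w)(1-x^2w'/w)$.
Those of $UY(w)$ and $Y(w)U$ are $(1-xw)^{-1}$ and $(1-x/w)^{-1}$.
The operator at the site $n_j$ acts on the charge $n_j-2j+1$.
With respect to $\prod_jdw_j/w_j$, normal ordering thus produces
\begin{equation}
\label{B1}
\prod_{i<j}\Bigl(1-\frac{w_i}{w_j}\Bigr)\Bigl(1-\frac{x^2w_i}{w_j}\Bigr)
\prod_j\frac{w_j^{2j}z(w_j)^{n_j}}{(1-xw_j)^{N+1}} .
\end{equation}

Next, $e^{-v_kb_k}|W\rangle=\exp(\gamma_kv_k-k\lambda_kv_k^2/2)\,e^{v_kb_{-k}}|W\rangle$.
For $[a,a^\dagger]=1$ we have the Gaussian formula
\[
\langle0|e^{\xi a^2/2+ua}e^{\eta a^{\dagger2}/2+va^\dagger}|0\rangle
=(1-\xi\eta)^{-1/2}\exp\frac{2uv+\xi v^2+\eta u^2}{2(1-\xi\eta)} .
\]
With $\xi=-p^{2k}$ and $\eta=-1$, these two formulas give (\ref{mode}).

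We multiply over $k$, taking the $|w_j|$ slightly larger than one so that the sums converge.
The first exponential in (\ref{mode}) gives a constant times
\begin{equation}
\label{B2}
\prod_{i<j}\Bigl(1-\frac1{w_iw_j}\Bigr)\Bigl(1-\frac{x^2}{w_iw_j}\Bigr)
\prod_j\frac{(1-w_j^{-2})(1-c_-/w_j)}{(1-x/w_j)^N}.
\end{equation}
With $T_k=\sum_j(w_j^k+w_j^{-k})$, the second gives a constant times
\[
G=\exp\Bigl(-\sum_{k\ge1}
\frac{p^{2k}\lambda_kT_k^2/2+(p^k\gamma_k'+p^{2k}\gamma_k-2Np^{2k}x^k)T_k}{k(1-p^{2k})}\Bigr).
\]
We evaluate it by $\log(u)_\infty=-\sum_ku^k/(k(1-p^{2k}))$.
The diagonal part of $T_k^2$ gives $[(p^2w_j^{\pm2})_\infty(p^2x^2w_j^{\pm2})_\infty]^{1/2}$.
The terms with $e_k$ give $[(p^2w_j^{\pm2})_\infty/(p^2x^2w_j^{\pm2})_\infty]^{1/2}$.
The other terms are immediate, and we find
\[
\omega_p=(-1)^M J^2\,G\prod_j\nu(w_j)^{-N}.
\]
The product of (\ref{B1}) and (\ref{B2}) is a constant times $J\prod_j\nu(w_j)^{-N}$ times the square bracket in (\ref{psi}).
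We return the contours to the unit circle and average over $\sigma$.
Since $G$ is invariant, this gives (\ref{integral}).

\section{Asymptotic Formulas}
\label{app:C}

We prove (\ref{conc}).
Let $p^2=e^{-\varepsilon}$, and let $(u)'_\infty$ be $(u)_\infty$ with one factor of smallest modulus deleted.
Uniformly for bounded $u$,
\begin{equation}
\label{riemann}
\varepsilon\log|(u)'_\infty|=-\mathrm{Re}\,\Li(u)+O(\varepsilon\log\varepsilon^{-1}).
\end{equation}
Indeed, the left side is a Riemann sum of $\log|1-ue^{-t}|$ over $t>0$.
This function has at most two intervals of monotonicity and at worst a logarithmic singularity.
The retained factors have modulus at least a constant times $\varepsilon$.
Comparing the sum with the integral on each interval gives (\ref{riemann}).

If every product in $\omega_p$ is replaced by its primed version, the modulus is $\exp(-(S+o(1))/\varepsilon)$, uniformly on $\C$.
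We must control the deleted factors.
In the numerator they are bounded above, and in the denominators containing $x$ they are bounded below.
On the circle, a deleted factor of $(pdw^\pm)_\infty$ has modulus at least $|\sin\theta|$, and is compensated by the factor $1-w^{\pm2}$ of the numerator.
At a point mass, $(pd/w_0)_\infty$ is already primed, and the two deleted factors in (\ref{cancel}) cancel each other.
So the weight is at most $\exp(-(S-o(1))/\varepsilon)$ everywhere.

Now take an interior point of $\C$ with no $X_j$ equal to $\pm2$.
Near it, the deleted factors that remain are bounded above and below.
The weight there equals $\exp(-(S+o(1))/\varepsilon)$.
Such points are dense in $\C$.
There are $O(\varepsilon^{-1})$ point masses, spaced by $O(\varepsilon)$.
Hence the total mass before normalization is at least $\exp(-(\min S+o(1))/\varepsilon)$.
A closed set on which $S>\min S$ therefore has exponentially small $\mu_p$-measure, which is (\ref{conc}).

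\end{document}
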